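\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{theo}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}

\title[Singularities of fibrations with rational generic fibre]{Singularities of fibrations whose generic fibre is a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc proved that the equation of a Klein surface, viewed as a function on $\C^3$, has a rational generic fibre only in type $A$. We show that the obstruction is local. If the generic fibre of a flat morphism between smooth complex varieties is a rational surface, or only a retract rational one, then every isolated singularity of every fibre is of type $A$.

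For each isolated critical point in three variables, we decide whether a base change can remove the obstruction, and find the exact ramification needed. We also extend Blanc's dichotomy to all Slodowy slices of types $A$, $D$, $E$, and deduce that the Gelfand--Kirillov conjecture fails for every non-commutative finite $W$-algebra of type $D$ or $E$.
\end{abstract}

\maketitle

\section{Introduction}
The Klein surfaces are the zero sets in $\C^3$ of the polynomials
$$\begin{array}{c}
a_n=x^n-yz\quad (n\ge 2),\qquad d_n=x^{n-1}+xy^2+z^2\quad (n\ge 4),\\[1mm]
e_6=x^4+y^3+z^2,\qquad e_7=x^3y+y^3+z^2,\qquad e_8=x^5+y^3+z^2.
\end{array}$$
Answering a question of J.~Alev, Blanc \cite[Theorem 1]{Bl} showed that for such a polynomial $f$ the extension $\C(x,y,z)/\C(f)$ is rational only when $f=a_n$. His proof is global: it compactifies the generic fibre and computes the Galois action on the $(-1)$-curves. It no longer applies when terms of high degree are added to $f$.

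We prove that the singular point alone is responsible, and that every other isolated singularity outside type $A$ has the same effect. A variety is called \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space. Rational and stably rational varieties have this property.

\begin{theo}\label{Thm:Local}
Let $F\colon X\to B$ be a flat morphism of relative dimension $2$, not necessarily proper, between smooth complex varieties. If the generic fibre of $F$ is retract rational over $\C(B)$, then every isolated singular point of every fibre of $F$ is a Du Val singularity of type $A$.
\end{theo}

\begin{rema}
$1)$ The conclusion is optimal, since the polynomials $a_n$ realise all singularities of type $A$.

$2)$ Let $f\in\C(x,y,z)$ be a rational variable, which means that $\C(x,y,z)/\C(f)$ is rational. By Theorem~$\ref{Thm:Local}$, on any smooth birational model of $\C^3$, the Hessian of $f$ has rank at least $2$ at every isolated critical point.

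$3)$ The statement is false in relative dimension $3$, because $d_n+w^2$ and $e_n+w^2$ are rational variables of $\C^4$. We do not know whether the bound on the Hessian persists in four or more variables. We do not classify non-isolated singularities.
\end{rema}

The idea of the proof is short. On a surface which is rational over its ground field, the divisor classes orthogonal to the Galois invariant ones embed in a root lattice of type $A$. The homology of a Milnor fibre supplies such classes, whatever the rest of the fibration looks like, and the lattice $D_4$ embeds in no $A_n$.

The same method controls base changes. Denote by $\tilde e_6,\tilde e_7,\tilde e_8$ any weighted homogeneous polynomials with an isolated critical point, having the weights and degree $d$ shown in the following table. They define the simple elliptic hypersurface singularities. The last row attaches a number $a$ to each polynomial; $v_2$ is the $2$-adic valuation.
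{\small
$$\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|cccccccc}
f&a_n&d_n&e_6&e_7&e_8&\tilde e_6&\tilde e_7&\tilde e_8\\ \hline
\text{weights}&1,1,n{-}1&2,n{-}2,n{-}1&3,4,6&4,6,9&6,10,15&1,1,1&1,1,2&1,2,3\\
d&n&2n-2&12&18&30&3&4&6\\
a&1&2^{v_2(2n-2)}&12&18&30&3&4&6
\end{array}$$}

\begin{theo}\label{Thm:Base}
\begin{enumerate}
\item Let $F\colon X\to C$ be a morphism from a smooth complex threefold to a smooth curve, with an isolated critical point $p$. Suppose that the generic fibre becomes retract rational over a finite extension $K$ of $\C(C)$. Then, in suitable analytic coordinates at $p$, the map $F$ is one of the polynomials of the table, and the corresponding number $a$ divides the ramification index of every place of $K$ above $F(p)$.
\item Let $f$ be a polynomial of the table and let $K$ be any extension of $\C(t)$. The surface $f(x,y,z)=t$ is rational over $K$ if $t$ is an $a$-th power in $K$, and is not retract rational over $K$ otherwise.
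\end{enumerate}
\end{theo}

Part (2) shows that part (1) is sharp for every germ. For $d_n,e_6,e_7,e_8$, and with ``rational'' in place of ``retract rational'', part (2) is \cite[Theorem 2]{Bl}.

\medskip

The Klein surfaces also occur as fibres of the adjoint quotient of a simple Lie algebra $\g$, restricted to a subregular Slodowy slice. Blanc suggested that his results might lead to the failure of the Gelfand--Kirillov conjecture for finite $W$-algebras of types $D$ and $E$. We prove this for all non-regular nilpotent orbits. Let $\ft$ be a Cartan subalgebra of $\g$ and $W$ the Weyl group. A nilpotent element $e$, completed to an $\mathfrak{sl}_2$-triple $(e,\eta,e')$, defines the Slodowy slice $\cS=e+\ker\ad e'$ and a flat morphism $\chi\colon\cS\to\ft/W$. The finite $W$-algebra $U(\g,e)$ is a quantisation of $\cS$ \cite{Pr1,GG}.

\begin{theo}\label{Thm:Slice}
Let $\g$ be a complex simple Lie algebra of type $A$, $D$ or $E$, and let $e\in\g$ be nilpotent. The following are equivalent:
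\begin{enumerate}
\item The generic fibre of $\chi\colon\cS\to\ft/W$ is rational;
\item The generic fibre of $\chi$ is retract rational;
\item Either $\g$ is of type $A$, or $e$ is regular.
\end{enumerate}
When these conditions fail, the skew field of fractions of $U(\g,e)$ is not isomorphic to that of a Weyl algebra over a field. Thus the Gelfand--Kirillov conjecture fails for $U(\g,e)$.
\end{theo}

For $e=0$, the rationality question was settled by Colliot-Th\'el\`ene, Kunyavski\u\i, Popov and Reichstein \cite{CKPR}, and the last assertion is due to Premet \cite{Pr3}. Our proof adapts their arguments. Petukhov \cite{Pe} obtained the last assertion for the minimal orbit, and Gavrish \cite{Ga} has recently treated the enveloping algebras of all types. The conjecture holds for the finite $W$-algebras of $\mathfrak{gl}_n$ \cite{FMO}. For regular $e$ the algebra $U(\g,e)$ is commutative.

\section{Rewriting rationality in terms of the Picard lattice}
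Root lattices are taken to be negative definite, and a \emph{root} is a vector of square $-2$. A lattice \emph{contains $D_4$} if it has roots $r_0,r_1,r_2,r_3$ such that $r_1,r_2,r_3$ are pairwise orthogonal and $r_0\cdot r_i=1$ for $i=1,2,3$. If a finite group $G$ acts by isometries on a non-degenerate lattice $N$, we write $N_G$ for the orthogonal of $N^G$ in $N$, and $N_g$ when $G=\langle g\rangle$. Since $N_g=N\cap(1-g)N_\Q$, we have
\begin{equation}\label{Eq:Mono}
Q_g\subset N_g\quad\text{for every $g$-stable non-degenerate sublattice } Q\subset N.
\end{equation}

In this section, $Y$ is a smooth projective geometrically rational surface over a field $K$ of characteristic zero. We put $N=\Pic(Y_{\bar K})$, and let $G$ be the finite group of isometries of $N$ induced by the Galois group. As $G$ fixes an ample class, $N_G$ is negative definite.

The next statement is a form of the rationality criterion of Manin and Iskovskikh. The proof of its first half is in the spirit of the method of Clemens and Griffiths. A similar obstruction coming from $D_4$ is used in \cite{GGP} for planar contact structures.

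\begin{prop}\label{Prop:D4}
\begin{enumerate}
\item If $Y$ is rational over $K$, then $N_G$ does not contain $D_4$.
\item If $Y(K)\neq\emptyset$ and $N_G$ does not contain $D_4$, then $Y$ is rational over $K$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z\to Y$ be a birational morphism of smooth projective surfaces over $K$. By the projection formula, the pull-back embeds the lattice $N_G$ of $Y$ isometrically into that of $Z$.

(1) We may therefore assume that there is a birational morphism $Y\to\p^2_K$. Then $N$ has an orthogonal basis consisting of the class of a line, which is invariant, and of classes $E_i$ of square $-1$, which are permuted by $G$. Hence $N_G\subset\{\sum c_iE_i\mid\sum c_i=0\}$, and every root of $N_G$ has the form $E_i-E_j$. Three pairwise orthogonal roots of this form have disjoint supports, so no fourth one has a non-zero product with all three.

(2) We may assume that $Y$ is minimal. If $K_Y^2\ge5$, the existence of a $K$-point implies that $Y$ is rational \cite[\S4]{Is}. Suppose that $K_Y^2\le4$. By the classification of minimal surfaces, there are two cases. If $Y$ is a del Pezzo surface of Picard rank $1$, then $N_G=K_Y^\perp$ is one of $D_5,E_6,E_7,E_8$, which contain $D_4$. Otherwise, $Y$ is a conic bundle of Picard rank $2$, with fibre class $\phi$ and with $8-K_Y^2\ge4$ singular geometric fibres. Choose components $E_1,\dots,E_4$ of four of these fibres. Then
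\begin{equation}\label{Eq:Conic}
r_0=E_2-E_3,\quad r_1=E_1-E_2,\quad r_2=E_3-E_4,\quad r_3=E_3+E_4-\phi
\end{equation}
span a copy of $D_4$ in $\langle K_Y,\phi\rangle^\perp=N_G$. Both cases contradict the hypothesis.
\end{proof}

If $Y$ is retract rational, then $N$ is a direct summand of a permutation $G$-lattice, so that
\begin{equation}\label{Eq:H1}
H^1(H,N)=0\quad\text{for every subgroup } H\subset G;
\end{equation}
see \cite[\S1]{CT}. The following result is essentially the theorem of Colliot-Th\'el\`ene \cite{CT} on surfaces split by a cyclic extension. We give a direct proof, which needs no table of conjugacy classes.

\begin{prop}\label{Prop:Cyclic}
If $Y$ is retract rational over $K$, then for every $g\in G$ the lattice $N_g$ does not contain $D_4$.
\end{prop}
\begin{proof}
Let $u\in G$, and let $M\subset N$ be a $u$-stable negative definite sublattice with $M^u=0$. The norm element of $\langle u\rangle$ kills $M$, so $M\subset(1-u)N$ by (\ref{Eq:H1}). Projecting $N$ orthogonally to the dual lattice $M^*$, we obtain
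\begin{equation}\label{Eq:Dual}
M\subset(1-u)M^*.
\end{equation}

Suppose that $N_g$ contains $D_4$. The roots of $N_g$ form a root system, which then has an irreducible component of type $D_n$ or $E_n$. Let $Q$ be the lattice spanned by this component, and let $k\ge1$ be minimal with $g^kQ=Q$. If $v\in Q$ is fixed by $g^k$, then $v+gv+\dots+g^{k-1}v$ lies in $N^g\cap N_g=0$. The summands are pairwise orthogonal, so $v=0$.

We can thus choose $u\in G$ with $uQ=Q$ and $Q^u=0$, such that the order $m>1$ of $u|_Q$ is as small as possible. The characteristic polynomial $\Psi$ of $u|_Q$ is a product of cyclotomic polynomials $\Phi_j$ with $j>1$. By (\ref{Eq:Dual}), the number $\Psi(1)=[Q^*:(1-u)Q^*]$ divides $[Q^*:Q]$, which equals $4,3,2,1$ in types $D_n,E_6,E_7,E_8$.

Let $\ell$ be a prime dividing $m$. By minimality, $u^\ell$ fixes a non-zero vector of $Q$. So $\Phi_\ell$ divides $\Psi$, and $\ell$ divides $[Q^*:Q]$. This excludes $E_8$, and shows in the other cases that $m$ is a power of $\ell$. Each irreducible factor of $\Psi$ then takes the value $\ell$ at $1$. In types $E_6$ and $E_7$ we get $\Psi=\Phi_3$ and $\Psi=\Phi_2$, whose degrees are too small.

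In type $D_n$ there are at most two factors, so $\Psi=\Phi_2\Phi_m$ and $n=1+m/2$. As $n\ge4$, this forces $n\ge5$. The vectors of $Q$ negated by $u^{m/2}$ form a primitive sublattice $M$ of rank $n-1$, and $M\subset2M^*$ by (\ref{Eq:Dual}). All products in $M$ are thus even, and the Gram matrix of $Q$ has rank at most $2$ modulo $2$. But its determinant is $\pm4$, so this rank is at least $n-2\ge3$, a contradiction.
\end{proof}

\section{Compactifications of the weighted homogeneous models}\label{Sec:Models}
Let $f$ be a polynomial of the table, with weights $w_1,w_2,w_3$ and degree $d$. Its Milnor fibre is the rational surface $V=\{f=1\}$, and the monodromy is
$$h\colon(x,y,z)\mapsto(\zeta^{w_1}x,\zeta^{w_2}y,\zeta^{w_3}z),\qquad\zeta=\exp(2\pi i/d).$$
Let $Q$ be the quotient of $H_2(V,\Z)$ by the radical of the intersection form. For $f=a_n$ and $f=d_n$, it is the root lattice $A_{n-1}$, respectively $D_n$, and $h$ acts as a Coxeter element \cite{AGV}.

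Let $\overline V$ be the minimal resolution of the surface $f(x,y,z)=w^d$ in $\p(1,w_1,w_2,w_3)$. On this surface $h$ acts by $w\mapsto\zeta^{-1}w$, so it fixes the curve $w=0$ pointwise. The singular points lie on this curve. Each of them is the quotient of a smooth germ by a cyclic group commuting with $h$, and the two actions can be diagonalised simultaneously. The resolution is then toric and $h$ acts through the torus. Hence $h$ preserves every component of the boundary $\partial=\overline V\setminus V$.

The exact sequence $H_2(V,\Z)\to H_2(\overline V,\Z)\to H^2(\partial,\Z)$ shows that the image of $H_2(V,\Z)$ in $N=\Pic(\overline V)$ is the orthogonal of the components of $\partial$. It is negative definite, since $\partial$ supports a divisor of positive square, and it is therefore equal to $Q$. As $h$ acts trivially on $Q^\perp$, we have $N_{h^m}=Q_{h^m}$ for all $m$.

Put $s^d=t$. Rescaling the coordinates by $s^{w_i}$ identifies the surface $f=t$ with $V$ over $\C(s)$, and the Galois group then acts through $\langle h\rangle$. Twisting $\overline V$ in the same way gives a smooth projective model $Y$ of the surface $f=t$ over $\C(t)$. A fixed point of $h$ gives a rational point of $Y$. For an extension $K$ of $\C(t)$, let $m$ be the largest divisor of $d$ such that $t$ is an $m$-th power in $K$. The Galois group of $K$ acts on $N$ through $\langle h^m\rangle$, so for the surface $Y_K$ we have
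\begin{equation}\label{Eq:Twist}
N_G=Q_{h^m}.
\end{equation}

\begin{prop}\label{Prop:Models}
Let $m\ge1$. The lattice $Q_{h^m}$ contains $D_4$ if and only if $a$ does not divide $m$.
\end{prop}
\begin{proof}
Since $a$ divides $d$, we may replace $m$ by $\gcd(m,d)$.

{\bf Case $a_n$ --} A root lattice of type $A$ does not contain $D_4$, as we saw in the proof of Proposition~\ref{Prop:D4}.

{\bf Case $d_n$ --} The Coxeter element is a signed permutation with two negative cycles, of lengths $n-1$ and $1$. If $a$ divides $m$, then $h^m$ has odd order. It thus fixes a vector $(\pm1,\dots,\pm1)$, whose orthogonal is $A_{n-1}$. If $a$ does not divide $m$, then $m/\gcd(m,n-1)$ is odd, and the long cycle splits into negative cycles of $h^m$. Every fixed vector vanishes on these $n-1$ coordinates, so $Q_{h^m}$ contains $D_{n-1}$. This suffices for $n\ge5$. For $n=4$ the integer $m$ is odd, so $h^m$ fixes no non-zero vector and $Q_{h^m}=D_4$.

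{\bf Cases $e_n$ and $\tilde e_n$ --} Here $a=d$, and $Q_{h^d}=0$. If $m\neq d$, some power $u$ of $h^m$ has prime order $\ell$. This element fixes pointwise a curve of genus $\gamma>0$. For $\tilde e_n$ it is the elliptic curve $w=0$. For $e_n$ it is the section of $V$ by a coordinate plane:
$$\begin{array}{c|ccc}
&\ell=2&\ell=3&\ell=5\\ \hline
e_6&y^3+z^2=1&x^4+z^2=1&\\
e_7&x^3y+y^3=1&y^3+z^2=1&\\
e_8&x^5+y^3=1&x^5+z^2=1&y^3+z^2=1
\end{array}$$
For an automorphism of prime order $\ell$ of a smooth projective rational surface fixing such a curve, Bogomolov and Prokhorov \cite[Theorem 1.1]{BP} prove that $H^1(\langle u\rangle,N)\cong(\Z/\ell)^{2\gamma}$. By (\ref{Eq:H1}), the surface $Y$ is not rational over $\C(t^{1/m})$. Since it has a rational point, Proposition~\ref{Prop:D4}(2) and (\ref{Eq:Twist}) show that $Q_{h^m}$ contains $D_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Base}(2)]
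With $m$ as in (\ref{Eq:Twist}), the element $t$ is an $a$-th power in $K$ if and only if $a$ divides $m$. If so, $Y_K$ is rational by Propositions~\ref{Prop:Models} and~\ref{Prop:D4}(2). If not, it is not retract rational by Propositions~\ref{Prop:Models} and~\ref{Prop:Cyclic}.
\end{proof}

\section{Isolated singularities of arbitrary fibrations}\label{Sec:Local}
Let $F\colon X\to B$ be a flat morphism of relative dimension $2$ between smooth complex varieties, and let $p$ be an isolated singular point of the fibre $X_0$ over $b_0=F(p)$. The germ $(X_0,p)$ is a complete intersection, hence is normal and Gorenstein. We assume that the generic fibre is geometrically rational. By Castelnuovo's theorem, this holds under the hypotheses of Theorem~\ref{Thm:Local} and of Theorem~\ref{Thm:Base}(1).

\subsection{The Milnor lattice inside the Picard lattice}
Replace $X$ by an affine neighbourhood of $p$, and let $Y$ be a smooth projective compactification of the generic fibre. Over a dense open subset $B^\circ\subset B$, it spreads out to a smooth projective family of rational surfaces $Y_b$, which contains $F^{-1}(B^\circ)$ as an open subset. The groups $H_2(Y_b,\Z)=\Pic(Y_b)$ form a local system on $B^\circ$. Specialisation of divisors identifies its fibre with the geometric Picard lattice $N$ of $Y$, and its monodromy group with the group $G$ induced by the Galois action.

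For $b\in B^\circ$ close to $b_0$, the Milnor fibre $M_b$ is the intersection of $F^{-1}(b)$ with a small ball centred at $p$; see \cite{Lo}. Its inclusion in $Y_b$ gives a map
$$j\colon H_2(M_b,\Z)\to N.$$
This map preserves the intersection forms, and commutes with the monodromy along loops in $B^\circ$ close to $b_0$. Since $F^{-1}(b)$ is affine, its complement in $Y_b$ supports a divisor of positive square. The image of $j$ is orthogonal to this divisor. By the Hodge index theorem,
\begin{equation}\label{Eq:Neg}
\text{$H_2(M_b,\Z)$ is negative semi-definite, and $\ker j$ is its radical.}
\end{equation}

This already restricts the singularity. Restrictions of this kind on degenerations of rational surfaces are known (compare \cite{Ba,Log}), and we include the argument.

\begin{lemm}\label{Lemm:List}
The germ $(X_0,p)$ is isomorphic either to the zero set of a polynomial of the table, or to the cone in $\C^4$ over a smooth intersection of two quadrics.
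\end{lemm}
\begin{proof}
Let $\pi\colon\widetilde X_0\to X_0$ be a resolution of the germ whose reduced exceptional divisor $E$ has simple normal crossings. Let $\gamma$ be the sum of the genera of the components of $E$, and $\beta$ the first Betti number of its dual graph. The geometric genus $p_g=\dim\omega_{X_0}/\pi_*\omega_{\widetilde X_0}$ satisfies $2p_g=\mu_0+\mu_+$, where $\mu_0$ is the nullity and $\mu_+$ the positive index of $H_2(M_b,\Z)$ \cite{Du,St}. We have $\mu_+=0$ by (\ref{Eq:Neg}). As $M_b$ is simply connected, $\mu_0$ is the first Betti number $2\gamma+\beta$ of the link. Hence $2p_g=2\gamma+\beta$.

By Grauert--Riemenschneider vanishing, $\pi_*\omega_{\widetilde X_0}(E)/\pi_*\omega_{\widetilde X_0}=H^0(E,\omega_E)$ has dimension $\gamma+\beta$, so $p_g\ge\gamma+\beta$. It follows that $\beta=0$ and that $\pi_*\omega_{\widetilde X_0}(E)=\omega_{X_0}$. The germ is thus log canonical. A Gorenstein log canonical surface singularity is Du Val, simple elliptic or a cusp \cite[Chapter 4]{KM}, and cusps have $\beta=1$. By \cite{Sa}, the simple elliptic complete intersections are the zero sets of $\tilde e_6,\tilde e_7,\tilde e_8$ and the cones in the statement.
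\end{proof}

\subsection{Hypersurface case}
Suppose that $(X_0,p)$ is isomorphic to the zero set of a polynomial $f$ of the table. Then $dF_p$ has corank $1$. Choose a small smooth disc $\Delta\subset B$ through $b_0$, transverse to the image of $dF_p$, with $\Delta\setminus\{b_0\}\subset B^\circ$. Its preimage is a smooth threefold near $p$. In suitable coordinates on it, $F=\varepsilon f$ for a unit $\varepsilon$. After multiplying the coordinates by $\varepsilon^{w_i/d}$, we have $F=f$.

Let $g\in G$ be the monodromy around $b_0$ in $\Delta$. By (\ref{Eq:Neg}), the map $j$ embeds the lattice $Q$ of \S\ref{Sec:Models} into $N$, and $g$ acts on it as $h$. By (\ref{Eq:Mono}) and Proposition~\ref{Prop:Models},
\begin{equation}\label{Eq:Local}
\text{$N_{g^m}$ contains $D_4$ whenever $a$ does not divide $m$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Base}(1)]
Here $X_0$ is a hypersurface, so the first assertion follows from Lemma~\ref{Lemm:List} and the above. Let $C'\to C$ be the cover with function field $K$, and take a point of $C'$ above $F(p)$ with ramification index $m$. The monodromy of the pulled back family around this point is $g^m$. So $g^m$ lies in the image of the Galois group of $K$. Proposition~\ref{Prop:Cyclic}, applied to $Y_K$, and (\ref{Eq:Local}) show that $a$ divides $m$.
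\end{proof}

\subsection{Case of two quadrics}
\begin{lemm}\label{Lemm:Quadrics}
If $(X_0,p)$ is the cone over a smooth intersection of two quadrics in $\p^3$, then $N_g$ contains $D_4$ for some $g\in G$.
\end{lemm}
\begin{proof}
Now $dF_p$ has corank $2$. Restrict $F$ to the preimage of a general smooth surface germ through $b_0$. We get a germ $(F_1,F_2)\colon(\C^4,0)\to(\C^2,0)$ without linear terms, whose quadratic parts $q_1,q_2$ define a smooth curve in $\p^3$. For general coordinates $(t_1,t_2)$ on the target, $q_2$ is non-degenerate and the punctured axis $t_2=0$ lies in $B^\circ$ near $b_0$. Let $g$ be the monodromy around $b_0$ in this axis.

After the substitution $x=s\xi$, the fibre over $(s^2,0)$ has the equations
$$s^{-2}F_1(s\xi)=1,\qquad s^{-2}F_2(s\xi)=0.$$
These extend holomorphically to $s=0$, where they define the smooth surface $V=\{q_1=1,\ q_2=0\}$. Fix a large $R$. The parts $|\xi|\le R$ of these surfaces form a differentiably trivial family over a small disc in $s$, whose central fibre is a deformation retract of $V$. The pairs $(s,\xi)$ and $(-s,-\xi)$ give the same point of $X$. We thus obtain a map $H_2(V,\Z)\to N$ which preserves the intersection forms and intertwines $\iota\colon\xi\mapsto-\xi$ with $g$. It factors through $j$, so its kernel is the radical.

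The closure $\overline V=\{q_1=w^2,\ q_2=0\}\subset\p^4$ is a del Pezzo surface of degree $4$, and $\overline V\setminus V$ is a smooth anticanonical curve. As in \S\ref{Sec:Models}, the quotient of $H_2(V,\Z)$ by its radical is $K_{\overline V}^\perp$. The involution $\iota$ acts by $w\mapsto-w$, with quotient the smooth quadric $q_2=0$. A ruling of this quadric gives a conic bundle on $\overline V$, with fibre class $\phi$ and four singular fibres. The $\iota$-invariant part of $\Pic(\overline V)$ has rank $2$, so it is spanned over $\Q$ by $K_{\overline V}$ and $\phi$. Hence $\iota$ negates the four roots (\ref{Eq:Conic}), and their images in $N$ lie in $N_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Local}]
By Proposition~\ref{Prop:Cyclic}, no lattice $N_g$ with $g\in G$ contains $D_4$. Lemmas~\ref{Lemm:List} and~\ref{Lemm:Quadrics} then show that $(X_0,p)$ is the zero set of a polynomial $f$ of the table. Taking $m=1$ in (\ref{Eq:Local}) gives $a=1$, so $f=a_n$ for some $n$.
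\end{proof}

\section{Slodowy slices and finite $W$-algebras}
We now prove Theorem~\ref{Thm:Slice}. The implication $(1)\Rightarrow(2)$ is clear. If $e$ is regular, then $\chi$ is an isomorphism by Kostant's theorem.

\subsection{Case $A$}
We work in $\g=\mathfrak{gl}_n$, graded by $\ad\eta$, and restrict to trace zero at the end. Let $\fv$ be a graded complement to $[\g,e]$ in $\g$; it lies in $\g_{\le0}$. The action map
$$\exp(\g_{\le-2})\times(e+\fv)\to e+\g_{\le0}$$
is an isomorphism. Indeed, it is equivariant for contracting actions of $\C^*$ and is bijective on tangent spaces at $(1,e)$, so the proof of \cite[Lemma 2.1]{GG} applies. All the slices $e+\fv$ are therefore isomorphic over $\ft/W$, and we are free to choose $\fv$.

Let $J_1,\dots,J_r\subset\C^n$ be the irreducible summands for the $\mathfrak{sl}_2$-triple, with $J_1$ of maximal dimension. Give $J_i$ a basis of weight vectors $b_i,eb_i,\dots,t_i$, where $et_i=0$. Let $\varphi$ be the linear form on $\C^n$ giving the coordinate of $t_1$, and consider the graded subspace $\mathfrak a=\{u\otimes\varphi\mid u\in\C^n\}$ of $\g$.

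Each $J_i$ embeds in $J_1$ as a $\C[e]$-module. So for every $u\neq0$ there is a matrix $y$ commuting with $e$ such that $yu=t_1$. Then $\mathrm{tr}(y\circ(u\otimes\varphi))=1$, which shows that $\mathfrak a\cap[\g,e]=0$. We may thus take $\fv=\mathfrak a\oplus\fv'$. For $x\in e+\fv'$, we have
$$\det(z-x-u\otimes\varphi)=\det(z-x)-\varphi\bigl(\mathrm{adj}(z-x)\,u\bigr).$$
This defines an affine map from $u\in\C^n$ to the monic polynomials of degree $n$ in $z$. It is bijective if and only if $\ker\varphi$ contains no eigenvector of $x$.

This is an open condition on $x\in e+\g_{\le0}$. It is invariant under translation by $\mathfrak a$, and under $\exp(\g_{\le-2})$, which fixes $\varphi$. To see that it holds on a dense open subset $\Omega\subset e+\fv'$, it suffices to find one example in $e+\g_{\le0}$. Take $x=e+\sum c_i\,\mathrm{id}_{J_i}+y$, where the $c_i$ are distinct and $y$ sends $t_2,\dots,t_r$ to $b_1$ and the other basis vectors to $0$. Up to scalars, the eigenvectors of $x$ are $t_1$ and the vectors $t_i-(e+c_1-c_i)^{-1}b_1$ for $i\ge2$. The form $\varphi$ vanishes on none of them.

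An open subset of the slice is thus isomorphic to $\Omega\times\ft/W$ over $\ft/W$. Restricting to trace zero completes the proof of $(3)\Rightarrow(1)$.

\subsection{Cases $D$, $E$}\label{Sec:DE}
From now on $\g$ is of type $D$ or $E$, with weight lattice $P$, and $e$ is not regular. The following lemma is a version of the obstruction used in \cite{CKPR}. It requires no compactification, so it also holds in positive characteristic.

\begin{lemm}\label{Lemm:Obstruction}
Let $K$ be a field of characteristic $\neq2$, with separable closure $\bar K$, and let $L/K$ be a Galois extension with group $W$. Let $U$ be a smooth geometrically integral variety over $K$, with a $W$-equivariant map $P\to\Pic(U_L)$. Suppose that
\begin{equation}\label{Eq:Coh}
H^1(U_{\bar K},\mu_2)=0\quad\text{and}\quad P/2P\to H^2(U_{\bar K},\mu_2)\text{ is bijective.}
\end{equation}
Then $U$ is not retract rational over $K$.
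\end{lemm}
\begin{proof}
Suppose that the identity of a dense open subset $V\subset U$ factors through an open subset $\Omega$ of an affine space. Then $\Pic(V_L)=\Pic(V_{\bar K})=0$, so $\Pic(U_{\bar K})$ is finitely generated. Moreover, $I=L[V]^*/L^*$ is a direct summand of the permutation lattice $L[\Omega]^*/L^*$.

By the Kummer sequence and (\ref{Eq:Coh}), the finitely generated free abelian group $\bar K[U]^*/\bar K^*$ is trivial, $\Pic(U_{\bar K})$ has no $2$-torsion, and $P/2P\cong\Pic(U_{\bar K})/2$. By Hilbert's Theorem 90, $\Pic(U_L)$ injects into $\Pic(U_{\bar K})$. We now localise all modules at the prime $2$. Then $P=\Pic(U_L)$, and we have an exact sequence
$$0\to I\to J\to P\to0,$$
where $J$ is the permutation module of divisors of $U_L$ supported outside $V_L$.

Choose a subdiagram of type $D_4$, with weight lattice $P'=\Z^4+\Z(\frac12,\frac12,\frac12,\frac12)$. Its Weyl group contains the group $\Gamma\cong(\Z/2)^2$ generated by
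$$\sigma(v)=(-v_1,-v_2,v_3,v_4),\qquad\tau(v)=(v_2,v_1,-v_3,-v_4).$$
The restriction $P\to P'$ is surjective. Its kernel is spanned by the other fundamental weights, which are fixed by $\Gamma$. The kernel $I'$ of $J\to P'$ is therefore an extension of a trivial module by $I$, and this extension splits because $H^1(\Gamma,I)=0$. So $I'$ is a direct summand of a permutation $\Gamma$-module. For each subgroup $\Gamma'\subset\Gamma$, the group $H^2(\Gamma,\Z[\Gamma/\Gamma'])=\mathrm{Hom}(\Gamma',\Q/\Z)$ is killed by $2$. Since $H^1(\Gamma,P')$ injects into $H^2(\Gamma,I')$, it is also killed by $2$.

Localisation at $2$ does not affect $H^1(\Gamma,P')$. As $\Gamma$ fixes no non-zero vector of $P'$, this group equals $(P'_\Q/P')^\Gamma$. For $v=(\frac12,0,\frac14,\frac14)$ we find
$$v-\sigma v=(1,0,0,0)\in P',\qquad v-\tau v=(\tfrac12,-\tfrac12,\tfrac12,\tfrac12)\in P',\qquad 2v\notin P'.$$
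So $v$ defines a class which is not killed by $2$, a contradiction.
\end{proof}

Let $U$ be the generic fibre of $\chi$, and put $L=\C(\ft)$. Let $\mathbf G$ be the simply connected group with Lie algebra $\g$, and $\mathbf T$ the torus with Lie algebra $\ft$. We have
$$\g\times_{\ft/W}\ft^{\rm reg}=\mathbf G/\mathbf T\times\ft^{\rm reg},$$
with $W$ acting diagonally. This gives an equivariant map $P=\Pic(\mathbf G/\mathbf T)\to\Pic(U_L)$.

To check (\ref{Eq:Coh}), consider the variety $\widetilde\cS$ of pairs $(x,\mathfrak b)$, where $\mathfrak b$ is a Borel subalgebra and $x\in\cS\cap\mathfrak b$. Its fibre $U_\lambda$ over $\lambda\in\ft^{\rm reg}$ is the corresponding fibre of $\chi$. We use three known results.
\begin{itemize}
\item The map $\widetilde\cS\to\ft$ is a differentiably trivial fibre bundle, and the inclusion of the connected Springer fibre $\mathcal B_e$ in $\widetilde\cS$ is a homotopy equivalence (\cite{Sl}; see also \cite{LNSS}).
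\item The cohomology $H^*(\mathcal B_e,\Z)$ is torsion free and vanishes in odd degrees \cite{DLP}.
\item For $\g$ simply laced and $e$ not regular, restriction from the flag variety gives an isomorphism $P_\Q\cong H^2(\mathcal B_e,\Q)$ \cite[Theorem 1.3]{LNSS}.
\end{itemize}
Since $e$ is not regular, $\cS$ contains a subregular nilpotent element. Its Springer fibre lies in $\widetilde\cS$. For each simple root $\alpha$, this fibre contains a projective line on which the line bundle of any $\varpi\in P$ has degree $\langle\varpi,\alpha^\vee\rangle$. So $P\to H^2(\widetilde\cS,\Z)$ has a left inverse. By the three results, $U_\lambda$ is smooth and connected, has no odd integral cohomology, and satisfies $P\cong H^2(U_\lambda,\Z)$. Thus (\ref{Eq:Coh}) holds for every $U_\lambda$.

We can choose the $\mathfrak{sl}_2$-triple over $\Q$ and spread everything out over a ring $\Z[1/c]$. Deligne's generic base change theorem \cite[Th\'eor\`eme 1.9]{De} says that, over a dense open subset of the scheme $\ft^{\rm reg}_{\Z[1/c]}$, the higher direct images of $\mu_2$ from $\widetilde\cS$ are constructible and commute with base change. After shrinking, they are locally constant. This open subset contains the generic point, and the generic points of the fibres over all large primes. Consequently, $U$ satisfies the hypotheses of Lemma~\ref{Lemm:Obstruction}, and so does its analogue over $\overline{\mathbb F}_p$ for every large $p$. In particular, $(2)\Rightarrow(3)$.

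\subsection{The Gelfand--Kirillov conjecture}
We follow the strategy of \cite{Pr3}. Write $\cW=U(\g,e)$, $D=\Frac\cW$, $n=\dim\cS$ and $l=\dim\ft$. The algebra $\cW$ is filtered, with associated graded Poisson algebra $\C[\cS]$. The centre $\C[\psi_1,\dots,\psi_l]$ of $U(\g)$ embeds in the centre of $\cW$, and the symbols of the $\psi_i$ are the components of $\chi$. They form a regular sequence and define an integral variety $\cS_0$, which is symplectic on a dense open subset \cite{Pr1,GG}.

\begin{lemm}\label{Lemm:Centre}
The centre of $D$ is $K=\C(\psi_1,\dots,\psi_l)$.
\end{lemm}
\begin{proof}
The subalgebra $K\cW\subset D$ is the quotient of $\cW\otimes_\C K$ by the central elements $\psi_i\otimes1-1\otimes\psi_i$. As their symbols form a regular sequence, $K\cW$ is a filtered $K$-algebra with associated graded algebra $K[\cS_0]$. Degrees and symbols extend multiplicatively to its skew field of fractions $D$. The symbol of a non-zero central element $c$ Poisson commutes with $K(\cS_0)$. It is therefore a constant $c_0\in K^*$, and $c$ has degree $0$. If $c\neq c_0$, then $c-c_0$ is a non-zero central element of negative degree, which is impossible.
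\end{proof}

We need the following results on reduction modulo $p$.
\begin{itemize}
\item For a sufficiently large finitely generated subring $A\subset\C$, the algebra $\cW$ has an $A$-form $\cW_A$, containing the $\psi_i$, which is free on the ordered monomials in generators $\Theta_1,\dots,\Theta_n$ \cite[\S2]{Pr2}. For a homomorphism $A\to k=\overline{\mathbb F}_p$ with $p$ large, $\cW_k=\cW_A\otimes_Ak$ is the modular finite $W$-algebra, a Noetherian domain.
\item The algebra $\cW_k$ is free of rank $p^n$ over its $p$-centre $k[\cS^{(1)}]$, where $(1)$ denotes the Frobenius twist \cite[Theorem 8.4]{GT}.
\item The centre of $\cW_k$ is the ring of functions on $\cS^{(1)}\times_{\ft^{(1)}/W}\ft/W$, and has rank $p^l$ over the $p$-centre \cite[Theorems 1.1 and 1.2]{SZ}. Here $k[\ft/W]$ is generated by the images of the $\psi_i$, and $\ft\to\ft^{(1)}$ is the $W$-equivariant Artin--Schreier map.
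\end{itemize}
Put $K_1=k(\ft)^W$. The skew field $D_k=\Frac\cW_k$ thus has dimension $p^{n-l}$ over its centre $E$. The field $E$ is the function field of the $(n-l)$-dimensional $K_1$-variety obtained by base change from the generic fibre of $\cS^{(1)}\to\ft^{(1)}/W$. As $\cS$ is defined over $\mathbb F_p$, the twist does not change this fibration up to isomorphism. By equivariance of the Artin--Schreier map and by \S\ref{Sec:DE}, Lemma~\ref{Lemm:Obstruction} applies to this $K_1$-variety with $L=k(\ft)$. Hence
\begin{equation}\label{Eq:NotPure}
\text{$E$ is not purely transcendental over $K_1$ when $p$ is large.}
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{Thm:Slice}]
Suppose that $D$ is the skew field of fractions of a Weyl algebra over a field. By Lemma~\ref{Lemm:Centre}, it is generated over $K$ by elements $u_1,\dots,u_r,v_1,\dots,v_r$ satisfying the Weyl relations. Each $\Theta_j$ then satisfies an equation $R_j\Theta_j=R_j'$, where $R_j\neq0$ and $R_j'$ are polynomials in the $\psi_i,u_i,v_i$ with complex coefficients.

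Write each of $u_i,v_i,R_j$ as a fraction of two non-zero elements of $\cW$. Enlarge $A$ so that it contains the coefficients of the above polynomials, and so that the non-zero coordinates of all these numerators and denominators in the monomial basis are units of $A$. Choose $A\to k=\overline{\mathbb F}_p$ with $p$ large, and extend it to a place of $\Frac A$ with values in $k$. The minimum of the valuations of the coordinates is multiplicative on $\cW_A\otimes_A\Frac A$, because $\cW_k$ is a domain. It therefore extends to a valuation of $\Frac\cW_A$, whose residue skew field embeds in $D_k$.

The elements $u_i,v_i,R_j$ are units for this valuation. The residues $\bar u_i,\bar v_i$ satisfy the Weyl relations, and the equations $\bar R_j\bar\Theta_j=\bar R_j'$ show that they generate $D_k$ over $K_1$. The field $E'=K_1(\bar u_1^p,\dots,\bar u_r^p,\bar v_1^p,\dots,\bar v_r^p)$ is central in $D_k$. Over it, the $\bar u_i,\bar v_i$ generate a central simple algebra of dimension $p^{2r}$. This algebra is a domain, hence a skew field, so it equals $D_k$. It follows that $E=E'$ and $2r=n-l$. Thus $E$ is generated over $K_1$ by as many elements as its transcendence degree, which contradicts (\ref{Eq:NotPure}).
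\end{proof}

\end{document}
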